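\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\En}{\mathcal E}
\newcommand{\WW}{\mathbb W}
\newcommand{\UU}{\mathbb U}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}

\title{\Large A necessary and sufficient condition for stochastic averaging\\
of multiscale Markov processes, without moments or correctors}
\author{Claude}
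\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\in\N$, let a fast Markov process $Z^n$ act on a slow process $X^n$. The averaging theorem of Hutzenthaler, Pfaffelhuber and Printz identifies the limit of $X^n$ from a uniformly small corrector and a moment bound of order $p>1$. We first remove the moment bound in their general setting. We then consider autonomous stationary fast variables with a uniform sector condition, and show that correctors, moments and mixing rates can all be dispensed with. Averaging holds for every slow variable if and only if the time integral of the driving field satisfies a conditional invariance principle. For reversible fast variables the ordinary invariance principle suffices, and the limit is of Stratonovich type. We apply this to Wright-Fisher models with fluctuating, frequency-dependent selection of possibly infinite variance.
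\end{abstract}

{\small\noindent\emph{AMS subject classification:} 60F17 (Primary), 60J25, 60K37, 60L20 (Secondary).\\
\emph{Key words:} stochastic averaging, martingale problem, sector condition, fluctuating selection.}

\section{Introduction}

Let $(X^n,Z^n)_{n\in\N}$ be Markov processes whose second component moves much faster than the first. Stochastic averaging, which goes back to \cite{Kha66}, describes the limit of the slow variables $X^n$; see \cite{EK86,Kur92,PV01,KKP14}. Hutzenthaler, Pfaffelhuber and Printz \cite{HPP} treat pre-generators
\begin{equation}\label{eq:gen}
L_n=L_{0,n}+\theta_nL_{1,n}+\theta_n^2L_{2,n},\qquad \theta_n\to\infty,
\end{equation}
without assuming that the laws of the fast variables converge. Here $\theta_n^2L_{2,n}$ moves $Z^n$, and $\theta_nL_{1,n}$ is the action of $Z^n$ on $X^n$. For each test function, their Theorem~2.3 requires a corrector $h_n$, typically the solution of a Poisson equation. Along the process, $h_n/\theta_n$ must be uniformly small, and $L_{1,n}h_n$ must be close to a function with bounded moments of some order $p>1$. The conclusion is relative compactness, together with a martingale problem for all limit points.

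We ask which hypothesis is really needed, and give two answers. Theorem~\ref{T:general} keeps the generality of \cite{HPP} and replaces the moment bound by conditions in probability, each with a converse. Our main result is Theorem~\ref{T:main}. There $\theta_nL_{1,n}$ is a first-order operator that depends linearly on a Hilbert space valued field $V_n(z)$, and $Z^n$ is autonomous and stationary and satisfies a sector condition. We prove that the conclusion holds for all slow variables \emph{if and only if}
\begin{equation}\label{eq:Wn}
W^n_t:=\int_0^tV_n(Z^n_s)\,ds
\end{equation}
converges to a Brownian motion conditionally on $Z_0^n$. The field need not even be integrable under the stationary law. If $Z^n$ is reversible, as it is in both examples of \cite{HPP}, the conditioning can be omitted. Without the sector condition the result is false (Remark~\ref{r:sharp}). Feedback from $X^n$ to $Z^n$ is covered only by Theorem~\ref{T:general}.

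Here is a simple example. Resample $Z^n$ at rate $n^2$ from a law $\pi_n$ on $\R^2$. Let $b_1,b_2$ be smooth vector fields on a torus, and let
\[
\tfrac{d}{dt}X^n_t=n\big(Z^{n,1}_t\,b_1(X^n_t)+Z^{n,2}_t\,b_2(X^n_t)\big),\qquad X_0^n=x.
\]
Constant vector fields give the random walker of \cite{HPP}. That paper assumes bounded moments of an order above two and notes that Lindeberg's condition is the natural one. Suppose that $\pi_n$ has mass $1-1/n$ at the origin and is otherwise uniform on the circle of radius $\sqrt n$. Lindeberg's condition then holds, but the limiting occupation measure of $Z^n$ sits at the origin and has lost the variance. If $\pi_n$ has infinite variance, the usual $L_{1,n}h_n$ is not integrable. Theorem~\ref{T:main} applies in both cases: whenever $n\int_0^\cdot Z^n_s\,ds$ converges to a Brownian motion $W$, the processes $X^n$ converge to the solution of
\[
dX=b_1(X)\circ dW^1+b_2(X)\circ dW^2 .
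\]
This does not follow by continuity. Unless $b_1$ and $b_2$ commute, the solution depends on the iterated integrals of $W^n$, and the uniform norm does not control them.

The closest earlier results use rough paths. Kelly and Melbourne \cite{KM16} and Chevyrev et al.\ \cite{CFKMZ22} derive such limits from convergence of the iterated integrals and moment bounds of an order above two. Deuschel, Orenshtein and Perkowski \cite{DOP21} lift the Kipnis-Varadhan theorem \cite{KV86,KLO12} to rough paths. They treat the diffusive rescaling of one ergodic process and a finite-dimensional field in $L^2\cap\mathcal H^{-1}$, under a resolvent condition, and find no area correction in the reversible case. See also \cite{EFO24,BBOS26}. Under the sector condition, Theorem~\ref{T:main} removes all such integrability hypotheses. It also allows arbitrary sequences $(Z^n)$, and slow variables that carry their own noise and are given only by a martingale problem. Invariance principles for reversible chains outside the Kipnis-Varadhan class are found in \cite{LPP12,PU22}. Identification of limits in abstract martingale problems is studied in \cite{CPS23}.

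The main new step in the proof is Lemma~\ref{l:decomp}. Tightness of $W^n$ yields a set of states that $Z^n$ is unlikely to leave, and on which the Poisson equation \emph{with killing} has a uniformly bounded solution. A cut-off built from the reversed process, followed by a duality argument, then splits $W^n$ into a forward martingale, a backward martingale and controlled remainders. Under second moment conditions, splittings of this kind are due to Lyons and Zheng \cite{LZ88}; see also \cite{Wu99}. From the splitting we bound the iterated integrals, following ideas of \cite{DOP21,PP16}. A discrete version of the a priori estimate of \cite{BG17,DGHT19} finally transfers these bounds to the conditional law of $X^n$.

\subsection{Notation}\label{s:not}
Let $S$, $E$ and $H$ be complete separable metric spaces.
\begin{enumerate}
\item A sequence $(X^n)$ of c\`adl\`ag processes satisfies the \emph{compact containment condition} if, for all $t,\eps>0$, some compact set contains $\{X^n_s:s\le t\}$ with probability at least $1-\eps$ for every $n$. It is \emph{C-tight} if it is tight in the Skorokhod topology and all limit points are continuous.
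\item The occupation measure of an $H$-valued process $Y$ is $\Gamma_Y(ds,dy)=ds\,\delta_{Y_s}(dy)$. Measures on $[0,\infty)\times H$ with Lebesgue time marginal carry the topology of weak convergence on bounded time intervals. For $\phi\in\C_b(S\times H)$, the map $(x,\Gamma)\mapsto\int_0^\cdot\int_H\phi(x_s,y)\Gamma(ds,dy)$ is continuous \cite[Lemma~1.5]{Kur92}.
\item A sequence $(X^n)$ satisfies \emph{Aldous's condition} if $g(X^n_{\tau_n+h_n})-g(X^n_{\tau_n})\to0$ in probability for all $g\in\C_b(S)$, all uniformly bounded stopping times $\tau_n$ and all positive $h_n\to0$. The oscillation of $g(X^n)$ on $[\tau_n,\tau_n+h_n]$ then also tends to zero \cite[Lemma~16.12]{Kal02}. Together with compact containment, this gives relative compactness, and limit points have no fixed discontinuities (\cite{Ald78}, \cite[Theorem~3.9.1]{EK86}).
\item A set $D\subseteq\C_b(S)$ is \emph{boundedly dense} if each $g\in\C_b(S)$ can be approximated, uniformly on any compact set, by functions $f\in D$ with $\|f\|_\infty\le\|g\|_\infty+1$. For algebras, and for compact $S$, this is the same as density for uniform convergence on compact sets.
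\item $\V$ is a separable Hilbert space, and $\V\otimes\V$ has the Hilbert-Schmidt norm. Convergence of $\V\otimes\V$-valued processes in law is understood coordinatewise. A $\V$-valued Brownian motion $W$ starts at zero and has drift $a=\E W_1$ and covariance $\Sigma=\E(W_1-a)^{\otimes2}$.
\end{enumerate}

\section{Main results}

We begin with arbitrary fast variables. In the notation of \cite{HPP}, the process $Y^n$ below is $g_n(Z^n)$.

\begin{assumption}\label{a:general}
For every $n\in\N$, let $X^n$ be an $S$-valued c\`adl\`ag process and $Y^n$ an $H$-valued process, both progressive for a filtration $(\F^n_t)$ satisfying the usual conditions.
\begin{enumerate}
\item The compact containment condition holds for $(X^n)$.
\item The occupation measures $\Gamma^n:=\Gamma_{Y^n}$ are tight.
\end{enumerate}
\end{assumption}

\begin{theorem}[Averaging without a moment bound]\label{T:general}
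Let Assumption~\ref{a:general} hold, let $D$ be boundedly dense and let $A\colon D\to\C(S\times H)$. Suppose that for every $f\in D$ the integrals $C^{n,f}_t:=\int_0^tAf(X^n_s,Y^n_s)\,ds$ exist. Suppose also that for every $f$ and $t$ there are local martingales $M^n$ and stopping times $\vartheta_n\le t$ with
\begin{equation}\label{eq:approx}
\P(\vartheta_n<t)\to0,\qquad \E\Big[\sup_{s\le\vartheta_n}\big|f(X^n_s)-C^{n,f}_s-M^n_s\big|\Big]\to0 .
\end{equation}
\begin{enumerate}
\item[(i)] If $(C^{n,f})_n$ is C-tight for all $f\in D$, then $(X^n)$ satisfies Aldous's condition and $(X^n,\Gamma^n,C^{n,f})_n$ is relatively compact. For every limit point $(X,\Gamma,C^f)$, the process $f(X)-C^f$ is a local martingale.
\item[(ii)] Conversely, if $(X^n)$ satisfies Aldous's condition and $\int_0^t|Af(X^n_s,Y^n_s)|\,ds$ is bounded in probability for all $t$, then $(C^{n,f})_n$ is C-tight.
\item[(iii)] If for all $f\in D$ and $t,\eps>0$
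\begin{equation}\label{eq:tail}
\lim_{R\to\infty}\limsup_{n\to\infty}\P\Big(\int_0^t\big(|Af(X^n_s,Y^n_s)|-R\big)^+ds>\eps\Big)=0,
\end{equation}
then (i) applies and $C^f_t=\int_0^t\int_HAf(X_s,y)\Gamma(ds,dy)$. Conversely, if (i) applies, $Af$ is bounded below and this identity holds at all limit points, then \eqref{eq:tail} holds for $f$.
\end{enumerate}
\end{theorem}

\begin{remark}
Under the hypotheses of \cite[Theorem~2.3]{HPP}, the proof given there establishes \eqref{eq:approx} with $A=A_1+A_2$ and $\vartheta_n=t$. Their moment bound implies \eqref{eq:tail}, and by Fatou's lemma it makes the local martingale a martingale. So their theorem is a special case, provided that ``dense'' is read as ``boundedly dense''.

Some such reading is needed. On $S=\N_0$, let $X^n$ start at $0$, jump to $j\ge1$ at rate $n2^{-j}$, and stay there. The bounded functions with $f(0)=\sum_{j\ge1}2^{-j}f(j)$ are dense for convergence on finite sets, and each $f(X^n)$ is a martingale. Yet $(X^n)$ is not relatively compact.
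\end{remark}

The proof uses standard localization arguments and the following criterion, which is needed again in Section~\ref{s:sector}.

\begin{lemma}[Tightness]\label{l:tight}
Let $(X^n)$ satisfy the compact containment condition and let $D$ be boundedly dense. Suppose that $\E[f(X^n_{\tau_n+h_n})-f(X^n_{\tau_n})\,|\,\F^n_{\tau_n}]\to0$ in probability for all $f\in D$ and all $\tau_n,h_n$ as in Section~\ref{s:not}. Then Aldous's condition holds.
\end{lemma}

\begin{proof}
By compact containment and bounded density, the hypothesis extends to all of $\C_b(S)$. Write $\Delta g$ for the increment of $g(X^n)$ over $[\tau_n,\tau_n+h_n]$. Then $\E[(\Delta g)^2]=\E[\Delta(g^2)]-2\E[g(X^n_{\tau_n})\Delta g]\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:general}]
Given $\tau_n$ and $h_n$, choose $t>\sup_n(\tau_n+h_n)$ in \eqref{eq:approx} and put $\tau_n':=(\tau_n+h_n)\wedge(\vartheta_n\vee\tau_n)$.

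(i) Let $\sigma_n$ be the minimum of $\tau_n'$ and the first time after $\tau_n$ at which $C^{n,f}$ has moved by $\eta>0$. Then $\P(\sigma_n\neq\tau_n+h_n)\to0$. The increments of $M^n$ on $[\tau_n,\sigma_n]$ are dominated by an integrable variable, so
\[
\E\big|\E[f(X^n_{\sigma_n})-f(X^n_{\tau_n})\,|\,\F^n_{\tau_n}]\big|\le\eta+o(1).
\]
Lemma~\ref{l:tight} gives Aldous's condition, hence relative compactness.

Pass to a convergent subsequence. Let $\sigma^n_R$ and $\sigma_R$ be the times at which $|C^{n,f}|$ and $|C^f|$ reach $R$. The map $R\mapsto\sigma_R$ is strictly increasing where it is finite, and both this map and $X$ have countably many jumps. By Fubini's theorem, for almost every $R$ it is almost surely continuous at $R$, and $X$ does not jump at $\sigma_R$. For such $R$, the bounded variables $(f(X^n)-C^{n,f})_{s\wedge\sigma^n_R}$, $s\le t$, converge in law jointly with the processes. They differ from the martingale $M^n_{s\wedge\sigma_R^n\wedge\vartheta_n}$ by $o(1)$ in $L^1$. Hence $f(X)-C^f$, stopped at $\sigma_R$, is a martingale.

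(ii) Let $M$ and $C$ be the increments of $M^n$ and $C^{n,f}$ after $\tau_n$, stopped at $\tau'_n$ or when the variation of $C$ reaches $R$. Put $N=M+C$, and let a star denote the supremum of the modulus. By hypothesis $\E N^*\to0$. Thus $\E M^*\le R+o(1)$, and $\E[M]_\infty^{1/2}$ is bounded by Davis's inequality. Therefore
\[
[M]=[N]=N^2-2\int N_-\,dC-2\int N_-\,dM\to0
\]
in probability. (For the last integral, stop when $|N|$ exceeds a small level and use Davis's inequality.) The jumps of $M$ are at most $2N^*$. Stopping when $[M]$ exceeds a small level therefore gives $M^*\to0$, and so $C^*\to0$, in probability. As $R$ is arbitrary, Aldous's criterion applies to the continuous processes $C^{n,f}$.

(iii) If $Af$ is truncated at $\pm R$, its time integrals are $R$-Lipschitz and converge to the corresponding $\Gamma$-integrals. So \eqref{eq:tail} gives C-tightness. It also bounds $\int_0^t|Af|\,ds$ in probability, whence $\int_0^t\int_H|Af|\,d\Gamma<\infty$ by monotone convergence. Letting $R\to\infty$ identifies $C^f$.

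For the converse, take $R$ above $-\inf Af$. The integral in \eqref{eq:tail} equals $C^{n,f}_t-\int_0^t(Af\wedge R)\,ds$. Along any convergent subsequence it tends to $\int_0^t\int_H(Af-R)^+d\Gamma$, which vanishes as $R\to\infty$. Since the integral decreases in $R$, a subsequence argument gives \eqref{eq:tail}.
\end{proof}

Condition \eqref{eq:approx} still hides a corrector. In the following setting none is required.

\begin{assumption}\label{a:main}
Let $(X^n,Z^n)$ be c\`adl\`ag processes in $S\times E$, and let Assumption~\ref{a:general} hold with $Y^n=g_n(Z^n)$ for measurable $g_n$. Either $\delta_n=0$ for all $n$ (continuous time), or $0<\delta_n\to0$ (discrete time). In discrete time, paths are constant on $[k\delta_n,(k+1)\delta_n)$, and stationarity, Markov and martingale properties refer to the times $k\delta_n$. There is $K<\infty$ such that the following hold.
\begin{enumerate}
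\item $Z^n$ is a stationary $(\F^n_t)$-Markov process with marginal $\pi_n$ and transition operators $P^n_t$. For $t=\delta_n$, or for all $t>0$ in continuous time, and all $\phi,\psi\in L^2(\pi_n)$,
\begin{equation}\label{eq:sector}
\langle\phi,(1-P^n_t)\psi\rangle^2\le K\langle\phi,(1-P^n_t)\phi\rangle\langle\psi,(1-P^n_t)\psi\rangle .
\end{equation}
\item $D_3\subseteq D_2\subseteq D_1\subseteq D_0\subseteq\C_b(S)$ are Banach spaces with $\|\cdot\|_\infty\le\|\cdot\|_0\le\dots\le\|\cdot\|_3$, and $D_3$ is boundedly dense. For $l\in\{1,2\}$, $g\in D_l$ and $\eta\in(0,1]$ there is $g^\eta\in D_3$ with
\begin{equation}\label{eq:smooth}
\|g-g^\eta\|_i\le K\eta^{l-i}\|g\|_l\quad(i<l),\qquad \|g^\eta\|_i\le K\eta^{l-i}\|g\|_l\quad(l\le i\le3).
\end{equation}
\item $B_u$ is a linear operator depending linearly on $u\in\V$, with $\|B_uf\|_i\le K|u|\|f\|_{i+1}$ for $i\le2$. The map $u\otimes u'\mapsto B_uB_{u'}$ has a linear extension $\mathbf u\mapsto B^2_{\mathbf u}$ to $\V\otimes\V$ with $\|B^2_{\mathbf u}f\|_i\le K|\mathbf u|\|f\|_{i+2}$ for $i\le1$. For $f\in D_3$, the maps $Bf\colon S\to\V$ and $B^2f\colon S\to\V\otimes\V$ defined by $B_uf=\langle Bf,u\rangle$ and $B^2_{\mathbf u}f=\langle B^2f,\mathbf u\rangle$ are continuous.
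\item $V_n\colon E\to\V$ and $\kappa_n\colon E\to[0,\infty)$ are measurable and locally integrable along almost every path of $Z^n$. The linear operators $L_{0,n}$ satisfy $|L_{0,n}f(x,z)|\le\kappa_n(z)\|f\|_2$. Moreover $\delta_n|V_n|^2\le\kappa_n$, and $(\int_0^\cdot\kappa_n(Z^n_s)\,ds)_n$ is C-tight.
\item Conditionally on almost every path of $Z^n$, the following is a martingale for all $f\in D_2$:
\[
f(X^n_t)-\int_0^t\Big[L_{0,n}f(X^n_s,Z^n_s)+\big(B_{V_n(Z^n_s)}+\tfrac{\delta_n}2B_{V_n(Z^n_s)}B_{V_n(Z^n_s)}\big)f(X^n_s)\Big]ds .
\]
\item There is $A\colon D_3\to\C_b(S\times H)$ such that $\int_0^t[L_{0,n}f(X^n_s,Z^n_s)-Af(X^n_s,Y^n_s)]\,ds\to0$ in probability for all $f\in D_3$ and all $t$.
\end{enumerate}
\end{assumption}

\begin{remark}\label{r:examples}
The singular part $\theta_nL_{1,n}$ of \eqref{eq:gen} is $B_{V_n(z)}$. In continuous time, the assumption does not restrict its size.

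Condition \eqref{eq:sector} holds with $K=1$ for every reversible process. It also holds for kernels $1-p_n+p_nR_n$ if the kernels $R_n$ satisfy a Poincar\'e inequality uniformly in $n$. In continuous time it follows from the usual sector condition on the Dirichlet form $\En$, because
\[
\langle\phi,(1-P_t)\psi\rangle=\int_0^t\En(P^*_{s/2}\phi,P_{s/2}\psi)\,ds
\]
and $\int_0^t\En(P_{s/2}\psi,P_{s/2}\psi)\,ds\le\|\psi\|^2-\|P_t\psi\|^2\le2\langle\psi,(1-P_t)\psi\rangle$.

Items 2 and 3 hold if $S$ is $\R^d$, or a product of circles and compact intervals, with $D_i=\C^i_b(S)$ and $B_uf=b_u\cdot\nabla f$. Here $u\mapsto b_u$ is any bounded linear map into the $\C_b^2$ vector fields. For \eqref{eq:smooth}, extend $g$ if necessary and convolve with an even mollifier. For the bound on $B^2$, note that $B_uB_{u'}f(x)$ and its first derivatives are finite sums of products of a functional of $u$ and a functional of $u'$. Taking for $\V$ a Sobolev space of vector fields gives drifts $b_n(x,z)$ with no product structure.
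\end{remark}

Let $W^n$ be as in \eqref{eq:Wn}, and put $\WW^n_t:=\int_0^tW^n_s\otimes dW^n_s$.

\begin{theorem}[Averaging from the invariance principle]\label{T:main}
Let Assumption~\ref{a:main} hold, and let $W$ be a Brownian motion in $\V$ with drift $a$ and covariance $\Sigma$. Suppose that for all bounded continuous $\Psi\colon\C([0,\infty),\V)\to\R$,
\begin{equation}\label{eq:CIP}
\E[\Psi(W^n)\,|\,Z^n_0]\to\E[\Psi(W)]\quad\text{in probability.}
\end{equation}
Then $(X^n,\Gamma^n,W^n,\WW^n)_n$ is relatively compact. For every limit point $(X,\Gamma,W,\WW)$, the process $\Lambda:=\WW-\int_0^\cdot W\otimes\circ\,dW$ is continuous, antisymmetric and of locally finite variation, and for every $f\in D_3$,
\begin{equation}\label{eq:limit}
f(X_t)-\int_0^t\!\!\int_HAf(X_s,y)\Gamma(ds,dy)-\int_0^t\big(B_af+\tfrac12B^2_\Sigma f\big)(X_s)\,ds-\int_0^t\langle B^2f(X_s),d\Lambda_s\rangle
\end{equation}
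is a local martingale.

If every $Z^n$ is reversible, then \eqref{eq:CIP} is equivalent to $W^n\Rightarrow W$. In that case $\Lambda=0$ and \eqref{eq:limit} is a martingale.
\end{theorem}

\begin{remark}\label{r:sharp}
\emph{Condition \eqref{eq:CIP} is necessary} for the assertion to hold for all slow variables. Fix $u\in\V$ and measurable $\xi_n\colon E\to[-1,1]$. Let $X^n_t=(\xi_n(Z^n_0),\langle u,W^n_t\rangle\bmod2\pi)$, at grid times in the discrete case. By Taylor's formula, Assumption~\ref{a:main} holds with $A=0$. The last term of \eqref{eq:limit} vanishes, because $B^2f$ is symmetric. The assertion therefore gives
\[
\E\big[\xi_n(Z_0^n)\big(e^{i\langle u,W^n_t\rangle}-e^{it\langle u,a\rangle-t\langle u\otimes u,\Sigma\rangle/2}\big)\big]\to0 .
\]
As $\xi_n$ is arbitrary, the conditional characteristic functions converge in $L^1$. Tightness of $(W^n)$ is part of the assertion. The Markov property and stationarity now give \eqref{eq:CIP}.

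\emph{The sector condition cannot be dropped.} Let $Z^n_t=\exp(i(\varphi+n^{3/2}t))$ with $\varphi$ uniform, and let $V_n(z)=nz\in\R^2$. Then $|W^n|\le2n^{-1/2}$, so \eqref{eq:CIP} holds with $W=0$. On the torus, consider $\dot x_1=V_n^1$ and $\dot x_2=\sin(x_1)V_n^2$, started at the origin. The solution has $x_2(t)=\sqrt n\,t/2+o(1)$ modulo $2\pi$, so it is not relatively compact.
\end{remark}

\section{Fast variables with a sector condition}\label{s:sector}

This section proves Theorem~\ref{T:main}. We first reduce to discrete time. Lemmas~\ref{l:decomp}--\ref{l:rev} then concern only the fast variable, and Lemma~\ref{l:expansion} concerns the slow one. Throughout, Assumption~\ref{a:main} holds and $W^n\Rightarrow W$. We mostly suppress $n$, and constants $C$ do not depend on it.

\begin{lemma}[Reduction to discrete time]\label{l:discrete}
There are step sizes $\delta=\delta(n)\to0$, measurable maps $v\colon E\to\V$ and nonnegative $\sigma(Z^n)$-measurable variables $e_k$ with the following properties. Put $\bar X_k=X^n_{k\delta}$, $Z_k=Z^n_{k\delta}$, $v_k=v(Z_k)$, $I_k=[k\delta,(k+1)\delta)$ and $\bar\kappa_k=e_k+\int_{I_k}\kappa_n(Z^n_s)\,ds$. Let $\E^Z_k$ denote expectation given $Z^n$ and $\bar X_0,\dots,\bar X_k$.
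\begin{enumerate}
\item[(a)] We have $|v_k|^2\le\bar\kappa_k$ and $\int_{I_k}|V_n(Z^n_s)-v_k/\delta|\,ds\le e_k$. For every $T$, the sum $\sum_{k\le T/\delta}e_k$ tends to zero in probability. So does the Skorokhod distance between $X^n$ and $\bar X_{\floor{\cdot/\delta}}$.
\item[(b)] For almost every path of $Z^n$ and all $f\in D_2$,
\[
\Big|\E^Z_k\Big[f(\bar X_{k+1})-\big(f+B_{v_k}f+\tfrac12B_{v_k}B_{v_k}f\big)(\bar X_k)-\int_{I_k}L_{0,n}f(X^n_s,Z^n_s)\,ds\Big]\Big|\le e_k\|f\|_2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In discrete time take $\delta=\delta_n$, $v=\delta V_n$ and $e_k=0$.

In continuous time fix $n$. Choose $R$ so large that $\tilde V:=V_n\1_{\{|V_n|\le R\}}$ satisfies
\[
\P\Big(\int_0^{n+1}|V_n-\tilde V|(Z^n_s)\,ds>1/n\Big)<1/n .
\]
Put $v=\delta\tilde V$ and $\beta_k=\int_{I_k}(\kappa_n+|V_n|)(Z^n_s)\,ds$. For $g\in D_1$ and $s\in I_k$, the martingale property for $g^\eta$ and \eqref{eq:smooth} give
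\[
|\E^Z_k[g(X^n_s)-g(\bar X_k)]|\le C\inf_{\eta\le1}\big(1\wedge(\eta+\beta_k/\eta)\big)\|g\|_1\le C\sqrt{\beta_k}\,\|g\|_1 .
\]
Apply this to $g=B_{\tilde V(Z_k)}f$. It follows that (b) and the inequalities in (a) hold with
\[
e_k=C\Big(\int_{I_k}|V_n(Z^n_s)-\tilde V(Z_k)|\,ds+\delta R\sqrt{\beta_k}+\delta^2R^2\Big).
\]
As $\delta\to0$ with $n$ fixed, $\max_{k\le n/\delta}\beta_k\to0$ almost surely. By stationarity and continuity of translations in $L^1$,
\[
\E|\tilde V(Z^n_s)-\tilde V(Z^n_0)|=\E\int_0^1|\tilde V(Z^n_{r+s})-\tilde V(Z^n_r)|\,dr\to0\qquad(s\to0).
\]
Finally, the step approximations of a c\`adl\`ag path converge to it. So a sufficiently small $\delta(n)$ has all the required properties.
\end{proof}

Extend the stationary chain $(Z_k)$ to $k\in\mathbb Z$. Denote its kernel by $P$ and the reversed kernel by $P^*$. Put $\F_k=\sigma(Z_i:i\le k)$ and $\hat\F_k=\sigma(Z_i:i\ge k)$. For $j\le k$ define
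\[
U_{j,k}=\sum_{i=j}^{k-1}v_i,\qquad \UU_{j,k}=\sum_{i=j}^{k-1}\big(U_{j,i}+\tfrac12v_i\big)\otimes v_i .
\]
These are the increments and iterated integrals of the polygonal path with steps $v_i$, and
\begin{equation}\label{eq:chen}
\UU_{j,k}=\UU_{j,i}+\UU_{i,k}+U_{j,i}\otimes U_{i,k}\qquad(j\le i\le k).
\end{equation}
By Lemma~\ref{l:discrete}(a) and an integration by parts, $(U_{0,\floor{t/\delta}},\UU_{0,\floor{t/\delta}})-(W^n_t,\WW^n_t)$ tends to zero in norm, locally uniformly in probability. The partial sum processes of $\bar\kappa_k$ and $|v_k|^2$ are C-tight. Fix $T>0$ and put $\bar k=\floor{T/\delta}$. In particular, $\max_{0\le k\le\bar k}|v_k|\to0$ in probability.

\begin{lemma}[Forward-backward decomposition without moments]\label{l:decomp}
For every $\eps>0$ there is $C$ such that, for large $n$, there are $\V$-valued variables with
\[
\E\big[|d_k|^2+|\hat d_k|^2+|c_k|^2+|b_k|\big]\le C\delta
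\]
and the following properties. The variable $d_k$ is $\F_{k+1}$-measurable with $\E[d_k|\F_k]=0$. The variable $\hat d_k$ is $\hat\F_{k-1}$-measurable with $\E[\hat d_k|\hat\F_k]=0$. With probability at least $1-\eps$,
\begin{equation}\label{eq:decomp}
v_k=d_k+\hat d_k+c_{k+1}-c_k+b_k\qquad\text{for all }0\le k\le\bar k .
\end{equation}
\end{lemma}

\begin{proof}
Put $m=\lceil1/\delta\rceil$ and $\rho=1-\delta\ge\frac12$. For real or $\V$-valued $\phi$ write
\[
\En(\phi)=\langle\phi,(1-P)\phi\rangle=\tfrac12\E|\phi(Z_1)-\phi(Z_0)|^2 .
\]

\textbf{Step 1: a good set.} The quantity $u_{j,k}=|U_{j,k}|+\sum_{i=j}^{k-1}|v_i|^2$ is subadditive. For $r>0$ let
\[
G=\Big\{z:\ |v(z)|\le1,\ \P_z\Big(\max_{k\le m}u_{0,k}>r\Big)\le\tfrac12\Big\}.
\]
Let $\mathcal B$ be the event that $Z_k\notin G$ for some $k\in[-3m,\bar k]$. Apply the strong Markov property at the first time the second condition fails. This gives
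\[
\P(\mathcal B)\le\P\Big(\max_{-3m\le k\le\bar k}|v_k|>1\Big)+2\,\P\Big(\max_{-3m\le j\le k\le\bar k+m}u_{j,k}>r\Big).
\]
By tightness and stationarity we can fix $r$, independent of $n$, such that $\P(\mathcal B)\le\eps/8$ for large $n$.

\textbf{Step 2: a bounded solution of the killed Poisson equation.} Let $\tau=\inf\{k\ge0:Z_k\notin G\}$. Let $N$ be independent of the chain with $\P(N>k)=\rho^k$ for $k\ge0$, and put $\zeta=\tau\wedge N$. Since $u_{0,\zeta}\le2N$, the number $\Theta=\sup_z(\E_zu_{0,\zeta}^2)^{1/2}$ is finite.

Let $\sigma=m\wedge\inf\{k:u_{0,k}>r\}$. For $z\in G$ we have $u_{0,\sigma\wedge\zeta}\le r+2$ and $\P_z(\sigma<\zeta)\le(1+\rho^m)/2\le3/4$. The strong Markov property and the lack of memory of $N$ give $\Theta\le r+2+\sqrt{3/4}\,\Theta$. Hence $\Theta\le8(r+2)$, uniformly in $n$. The function
\[
\chi(z):=\E_zU_{0,\zeta}=\E_z\sum_{k<\tau}\rho^kv_k
\]
satisfies $|\chi|\le\Theta$, vanishes off $G$, and solves $\chi-\rho P\chi=v$ on $G$.

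The martingale $U_{0,k\wedge\zeta}+\chi(Z_k)\1_{\{k<\zeta\}}$ is closed by $U_{0,\zeta}$. On $\{k<\tau,\ k+1<N\}$ its increment is $v_k+\chi(Z_{k+1})-\chi(Z_k)$. Orthogonality of the increments and $\E\sum_{k<\zeta}|v_k|^2\le\Theta$ yield
\begin{equation}\label{eq:energy}
\sum_{k\ge0}\rho^k\,\E\big[|\chi(Z_{k+1})-\chi(Z_k)|^2;\ k<\tau\big]\le4\Theta^2+2\Theta .
\end{equation}

\textbf{Step 3: a cut-off from the reversed chain.} Define
\[
w(z)=\delta\sum_{k\ge0}\rho^k\,\P(Z_{-k},\dots,Z_0\in G\,|\,Z_0=z)\in[0,1].
\]
Then $w=\1_G(\delta+\rho P^*w)$, so $\rho\,\En(w)\le\langle w,(1-\rho P^*)w\rangle=\delta\int w\,d\pi\le\delta$. Shifting each term of \eqref{eq:energy} by $k$ gives
\begin{equation}\label{eq:weighted}
\E\big[w(Z_0)|\chi(Z_1)-\chi(Z_0)|^2\big]\le C\delta .
\end{equation}
For $0\le k\le\bar k$ we have $1-w(Z_k)\le\rho^{3m}+\P(\mathcal B|\hat\F_k)$, and $\rho^{3m}<1/8$. By Doob's inequality, all these $w(Z_k)$ are at least $3/4$ with probability at least $1-8\P(\mathcal B)\ge1-\eps$.

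Put $\tilde\chi=(1\wedge4w)\chi$ and $\psi=1\wedge(4w-2)^+$. By \eqref{eq:weighted} and the bound on $\En(w)$, we have $\En(\tilde\chi)+\En(\psi)\le C\delta$. Where $\psi\neq0$, we have $w>1/2$ and $\tilde\chi=\chi$. Hence
\[
\psi v=\psi(1-P)\tilde\chi+\psi\big(\delta P\chi+P(\tilde\chi-\chi)\big).
\]
The $L^1(\pi)$-norm of the last term is at most
\[
\Theta\delta+\Theta\,\P\big(w(Z_0)>\tfrac12,\ w(Z_1)<\tfrac14\big)\le\Theta\delta+32\,\Theta\,\En(w)\le C\delta .
\]

\textbf{Step 4: duality.} Condition \eqref{eq:sector} extends to $\V$-valued functions by summing over coordinates. For bounded $\phi\colon E\to\V$ we have $\En(\psi\phi)^{1/2}\le\En(\phi)^{1/2}+\|\phi\|_\infty\En(\psi)^{1/2}$. Applying \eqref{eq:sector} to $\psi\phi$ and $\tilde\chi$ therefore gives
\[
|\langle\phi,\psi v\rangle|\le C\big(\sqrt\delta\,\|\phi(Z_0)-\phi(Z_1)\|_{L^2}+\delta\|\phi\|_\infty\big).
\]
Regard $\langle\phi,\psi v\rangle$ as a functional of the pair $(\phi(Z_0)-\phi(Z_1),\phi)\in L^2\oplus L^\infty$, and extend it by the Hahn-Banach theorem. We obtain a $\V$-valued function $J$ with $\E|J(Z_0,Z_1)|^2\le C\delta$ and
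\[
\big|\langle\phi,\psi v\rangle-\E\langle\phi(Z_0)-\phi(Z_1),J(Z_0,Z_1)\rangle\big|\le C\delta\|\phi\|_\infty .
\]
Put $c_k=J(Z_{k-1},Z_k)$ and $b(z)=\psi(z)v(z)-\E[c_1-c_0|Z_0=z]$. The last display reads $|\langle\phi,b\rangle|\le C\delta\|\phi\|_\infty$, so $\int|b|\,d\pi\le C\delta$. Finally let
\[
b_k=b(Z_k),\qquad d_k=\E[c_{k+1}|Z_k]-c_{k+1},\qquad \hat d_k=c_k-\E[c_k|Z_k].
\]
The right side of \eqref{eq:decomp} equals $\psi(Z_k)v_k$, and $\psi=1$ where $w\ge3/4$.
\end{proof}

Fix $q\in(84/29,3)$ and define the superadditive function
\[
\omega(j,k)=\max_{j=i_0<\dots<i_r=k}\ \sum_{l<r}\big(|U_{i_l,i_{l+1}}|^q+|\UU_{i_l,i_{l+1}}|^{q/2}\big)+\sum_{i=j}^{k-1}(\bar\kappa_i+\delta).
\]
For $h>0$ put $k_i=i\floor{h/\delta}$. For the blocks contained in $[0,\bar k]$, define the antisymmetric tensors
\[
\alpha_i=\UU_{k_i,k_{i+1}}-\tfrac12U_{k_i,k_{i+1}}^{\otimes2}.
\]
We call a quantity \emph{negligible} if it tends to zero in probability as first $n\to\infty$ and then $h\to0$.

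\begin{lemma}[Iterated sums]\label{l:iterated}
\begin{enumerate}
\item[(a)] The variable $\omega(0,\bar k)$ is bounded in probability. The maximum of $\omega(j,k)$ over $0\le j\le k\le\bar k$ with $k-j\le h/\delta$ is negligible.
\item[(b)] For every $\eps>0$ there are $R<\infty$ and a splitting $\alpha_i=\alpha'_i+\alpha''_i$ such that $\max_r|\sum_{i<r}\alpha'_i|$ is negligible and $\limsup_n\P(\sum_i|\alpha''_i|>R)\le2\eps$ for all $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\eps$ and work on the event where \eqref{eq:decomp} holds. This suffices for (a), since $\eps$ is arbitrary. Write $\lesssim$ for an inequality up to a factor that is bounded in probability as $n$ varies and does not depend on the other indices or on $h$.

Put $M_{j,k}=\sum_{i=j}^{k-1}d_i$, $\hat M_{j,k}=\sum_{i=j}^{k-1}\hat d_i$ and $T_i=U_{j,i}+\frac12v_i$. Inserting \eqref{eq:decomp} and summing by parts gives
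\[
U_{j,k}=M_{j,k}+\hat M_{j,k}+c_k-c_j+\sum b_i,\qquad \UU_{j,k}=\Pi_{j,k}-\hat\Pi_{j,k}+Q_{j,k},
\]
where all sums run over $j\le i<k$ and
\begin{gather*}
\Pi_{j,k}=\sum T_i\otimes d_i,\qquad \hat\Pi_{j,k}=\sum\big(U_{i+1,k}+\tfrac12v_i\big)\otimes\hat d_i,\\
Q_{j,k}=U_{j,k}\otimes(\hat M_{j,k}+c_k)+\sum\big(T_i\otimes b_i-\tfrac12v_i\otimes(c_i+c_{i+1})\big).
\end{gather*}
The coefficients in $\Pi$ are $\F_i$-measurable, and those in $\hat\Pi$ are $\hat\F_i$-measurable. So each estimate below for $M$ and $\Pi$ holds for $\hat M$ and $\hat\Pi$ by reversing time.

For an adapted sequence $y$ and $l\ge0$, define $y^l_0=y_0$. Let $y^l_i=y^l_{i-1}$ if $|y_i-y^l_{i-1}|\le2^{-l}$, and $y^l_i=y_i$ otherwise. Then $y^l$ is adapted and $|y-y^l|\le2^{-l}$.

Let $p=21/10$, and let $\|M\|_{j,k}$ be the $p$-variation norm of $M$ on $[j,k]$. As in L\'epingle's inequality \cite{Lep76}, the number $N_l$ of jumps of $(M_{0,\cdot})^l$ satisfies $\E N_l\le4^l\,\E|M_{0,\bar k}|^2\le C4^l$. An interval with increment above $2^{1-l}$ contains such a jump. Hence
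\[
\|M\|^p_{0,\bar k}\le N_0\big(2\max_k|M_{0,k}|\big)^p+\sum_{l\ge1}2^{(2-l)p}N_l\lesssim1 .
\]
Define the superadditive function
\[
\omega_0(j,k)=\|M\|_{j,k}^p+\|\hat M\|_{j,k}^p+\sum_{i=j}^{k-1}\big(|v_i|^2+|c_i|^2+|c_{i+1}|^2+|b_i|+\delta\big)\lesssim1 .
\]
For $j<k$ put $x=(\omega_0(j,k)/\omega_0(0,\bar k))^{1/p}\in(0,1]$. Then $|U_{j,k}|\lesssim x$ and $|Q_{j,k}|\lesssim x^2$.

To estimate $\Pi$, take $y_i=U_{0,i}+\frac12v_i$. By Doob's inequality, the martingales $O^l_k=\sum_{0\le i<k}(y_i-y^l_i)\otimes d_i$ satisfy $\E\max_k|O^l_k|^2\le C4^{-l}$. Summing over $l$ with weights $4^{29l/30}$ gives $\max_k|O^l_k|\lesssim2^{-29l/30}$, uniformly in $l$. Moreover
\begin{equation}\label{eq:Pi}
\Pi_{j,k}=O^l_k-O^l_j+\sum_{i=j}^{k-1}(y^l_i-U_{0,j})\otimes d_i .
\end{equation}
We have $y_{i'}-y_i=\frac12(U_{i,i'}+U_{i+1,i'+1})$. By superadditivity, $[j,k)$ therefore splits into $\nu\lesssim1+(2^lx)^p$ intervals on which $y^l$ is constant. By H\"older's inequality, the last sum in \eqref{eq:Pi} is $\lesssim(x+2^{-l})\,\nu^{1-1/p}\,x$. Choosing $l$ with $2^{-l}\le x^{3/2}<2^{1-l}$ gives
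\[
|\Pi_{j,k}|\lesssim x^{29/20}+x^{2-(p-1)/2}=2x^{29/20}.
\]
Consequently
\begin{equation}\label{eq:rough}
\big(|U_{j,k}|+|\UU_{j,k}|^{1/2}\big)^{84/29}\lesssim\omega_0(j,k).
\end{equation}

Now suppose that all increments of $U$ inside $[j,k]$ are at most $2^{-l}$. Then $\nu\le2$, and \eqref{eq:Pi} gives $|\Pi_{j,k}|\lesssim2^{-29l/30}$. Also $|Q_{j,k}|\lesssim2^{-l}+(\sum_{i=j}^{k-1}|v_i|^2)^{1/2}$. By C-tightness, the maximum of $|U_{j,k}|+|\UU_{j,k}|$ over $k-j\le h/\delta$ is thus negligible. Since $q>84/29$, this and \eqref{eq:rough} prove (a).

For (b), put $\alpha'_i=\Pi_{k_i,k_{i+1}}-\hat\Pi_{k_i,k_{i+1}}$. Its partial sums are increments of a forward and a backward martingale transform, whose largest coefficient is negligible. Discard the coefficients above a level $\eta$. By Doob's inequality, the maximum of what remains has $L^2$-norm at most $C\eta$. So the partial sums are negligible. For the remainder,
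\[
\sum_i|\alpha''_i|\le\sum_i\big(|Q_{k_i,k_{i+1}}|+|U_{k_i,k_{i+1}}|^2\big)\lesssim1+\sum_i\big(|M_{k_i,k_{i+1}}|^2+|\hat M_{k_i,k_{i+1}}|^2\big),
\]
and the last sum has expectation at most $C$.
\end{proof}

\begin{lemma}[The reversible case]\label{l:rev}
If every $Z^n$ is reversible, then \eqref{eq:CIP} holds and $\max_r|\sum_{i<r}\alpha_i|$ is negligible.
\end{lemma}

\begin{proof}
Given $Z_0$, the sequences $(v_k)_{k\ge1}$ and $(v_{-k})_{k\ge1}$ are independent and have the same law. Let $W^{n,+}$ and $W^{n,-}$ be their polygonal partial sum processes. By stationarity and $W^n\Rightarrow W$, these converge jointly to two independent copies of $W$. Hence
\[
\E\big[\E[\Psi(W^{n,+})|Z_0]^2\big]=\E[\Psi(W^{n,+})\Psi(W^{n,-})]\to(\E\Psi(W))^2 .
\]
So the conditional expectation has vanishing variance. Since $W^{n,+}-W^n\to0$ in probability, \eqref{eq:CIP} follows.

Define $\tilde\alpha_i$ like $\alpha_i$, but from the steps $v_j$ with $k_i<j<k_{i+1}$, and set it to zero if its norm exceeds one. Omitting one step in each block has no effect as $n\to\infty$ with $h$ fixed. By Lemma~\ref{l:iterated}(a), both $\sum_i|\alpha_i-\tilde\alpha_i|$ and $\sum_i|\tilde\alpha_i|^2$ are negligible.

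Reversing $(Z_{k_i},\dots,Z_{k_{i+1}})$ changes the sign of $\tilde\alpha_i$. So there is a single function $g$ with
\[
\E[\tilde\alpha_i|\F_{k_i}]=g(Z_{k_i}),\qquad \E[\tilde\alpha_i|\hat\F_{k_{i+1}}]=-g(Z_{k_{i+1}}).
\]
We write
\[
2\sum_{i<r}\tilde\alpha_i=\sum_{i<r}\big(\tilde\alpha_i-g(Z_{k_i})\big)+\sum_{i<r}\big(\tilde\alpha_i+g(Z_{k_{i+1}})\big)+g(Z_{0})-g(Z_{k_r}).
\]
As $|\tilde\alpha_i|\le1$, Lenglart's inequality \cite[Lemma~I.3.30]{JS03} shows that $\sum_i\E[|\tilde\alpha_i|^2|\F_{k_i}]$ and its backward analogue are negligible. These sums bound $\max_i|g(Z_{k_i})|^2$ and the predictable variations of the two martingales above. A second application of Lenglart's inequality gives the claim.
\end{proof}

The last lemma is applied with the environment fixed. Its proof adapts the method of \cite{BG17,DGHT19}.

\begin{lemma}[Expansion over many steps]\label{l:expansion}
There are $c\in(0,1]$ and $C$, depending only on $K$ and $q$, with the following property. For almost every path of $Z^n$, all $j\le k$ with $\omega(j,k)\le c$, and all $f$ with $\|f\|_3\le1$,
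\[
\Big|\E^Z_j\Big[f(\bar X_k)-\big(f+B_{U_{j,k}}f+B^2_{\UU_{j,k}}f\big)(\bar X_j)-\int_{j\delta}^{k\delta}L_{0,n}f(X^n_s,Z^n_s)\,ds\Big]\Big|\le C\omega(j,k)^{3/q}+\sum_{i=j}^{k-1}e_i .
\]
\end{lemma}

\begin{proof}
Fix the path of $Z^n$, an index $j_0$, and an event in $\sigma(\bar X_0,\dots,\bar X_{j_0})$ of positive conditional probability. For $k\ge j_0$, let $\mu_k$ be the law of $\bar X_k$ given this event. Define
\begin{align*}
\ell_k(f)&=\mu_{k+1}(f)-\mu_k\big(f+B_{v_k}f+\tfrac12B_{v_k}B_{v_k}f\big),\\
R_{j,k}(f)&=\mu_k(f)-\mu_j\big(f+B_{U_{j,k}}f+B^2_{\UU_{j,k}}f\big)-\sum_{i=j}^{k-1}\ell_i(f).
\end{align*}
By Lemma~\ref{l:discrete}(b), $|\ell_k(f)|\le\bar\kappa_k\|f\|_2$. By the same lemma, it suffices to show that $R_{j,k}$ has norm at most $C\omega(j,k)^{3/q}$ as a functional on $D_3$.

Let $\lambda\ge1$. Within a fixed finite range of indices, let $N$ be the least number such that $\|R_{j,k}\|\le N\omega(j,k)^{3/q}$ whenever $\omega(j,k)\le\lambda^{-q}$. It is finite, since $\omega(j,k)\ge\delta$ for $j<k$. Take such a pair, an index $j<i<k$, and $\|f\|_3\le1$. By \eqref{eq:chen},
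\[
(R_{j,k}-R_{j,i}-R_{i,k})(f)=(\mu_i-\mu_j)(g_1)+(\mu_i-\mu_j-\mu_jB_{U_{j,i}})(g_2),
\]
where $g_1=B^2_{\UU_{i,k}}f$ and $g_2=B_{U_{i,k}}f$. Put $x=\omega(j,k)^{1/q}$. Then $\|g_1\|_1\le Cx^2$, $\|g_2\|_2\le Cx$ and $\sum_{l=j}^{k-1}\bar\kappa_l\le x^2$.

Split $g_l=(g_l-g_l^\eta)+g_l^\eta$ with $\eta=\lambda x\le1$. Estimate the first part directly, and the second through the definition of $R_{j,i}$. By \eqref{eq:smooth}, the two terms are at most
\[
Cx^2\Big(\eta+x+\frac{x^2}\eta+\frac{Nx^3}{\eta^2}\Big)\qquad\text{and}\qquad Cx\Big(\eta^2+x\eta+x^2+\frac{Nx^3}{\eta}\Big).
\]
Therefore $\|R_{j,k}-R_{j,i}-R_{i,k}\|\le C(\lambda^2+N/\lambda)\,\omega(j,k)^{3/q}$.

We have $R_{i,i+1}=0$. Start from the partition of $[j,k]$ into single steps and remove interior points one at a time. When $r$ of them remain, superadditivity provides one whose neighbours $j',k'$ satisfy $\omega(j',k')\le2\omega(j,k)/r$. Since $\sum_rr^{-3/q}<\infty$, we obtain $N\le C'(\lambda^2+N/\lambda)$, where $C'\ge1$ does not depend on $\lambda$. Take $\lambda=2C'$ and $c=\lambda^{-q}$.
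\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:main}}]
\textbf{Relative compactness.} By Lemma~\ref{l:expansion},
\[
|\E^Z_j[f(\bar X_k)-f(\bar X_j)]|\le C\omega(j,k)^{1/q}\|f\|_3\qquad\text{if }\omega(j,k)\le c.
\]
In view of Lemma~\ref{l:iterated}(a), Lemma~\ref{l:tight} applies to $\bar X_{\floor{\cdot/\delta}}$, with its filtration enlarged by $\sigma(Z^n)$. So $(X^n)$ is relatively compact, and its limit points have no fixed discontinuities. By \eqref{eq:chen} and Lemma~\ref{l:iterated}(a), the coordinates of $\WW^n$ are C-tight and $\sup_{t\le T}|\WW^n_t|$ is bounded in probability.

Pass to a subsequence converging to $(X,\Gamma,W,\WW)$, and let $(\mathcal G_t)$ be the filtration of this limit. By \eqref{eq:CIP}, stationarity and the $(\F^n_t)$-Markov property of $Z^n$, the process $W$ is a $(\mathcal G_t)$-Brownian motion.

\textbf{The process $\Lambda$.} For fixed $h$ and $r=\floor{t/h}$, \eqref{eq:chen} shows that $\sum_{i<r}\alpha_i$ converges in law to
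\[
\WW_{rh}-\sum_{i<r}\tfrac12(W_{ih}+W_{(i+1)h})\otimes(W_{(i+1)h}-W_{ih}).
\]
This tends to $\Lambda_t$ as $h\to0$, so $\Lambda$ is antisymmetric. Total variation is a supremum over finite partitions and finite sets of coordinates. Lemma~\ref{l:iterated}(b) therefore shows that $\Lambda$ has locally finite variation. Having continuous coordinates, it is then continuous in norm. In the reversible case, Lemma~\ref{l:rev} gives \eqref{eq:CIP} and $\Lambda=0$.

\textbf{The martingale property.} Fix $f$ with $\|f\|_3\le1$ and times $s<t<T$. For $m\in\N$ put $t_i=s+i(t-s)/m$ and $j_i=\floor{t_i/\delta}$, and define
\[
\Delta^{n,m}=f(\bar X_{j_m})-f(\bar X_{j_0})-\int_{j_0\delta}^{j_m\delta}L_{0,n}f(X^n_r,Z^n_r)\,dr-\sum_{i<m}\big(B_{U_{j_i,j_{i+1}}}f+B^2_{\UU_{j_i,j_{i+1}}}f\big)(\bar X_{j_i}).
\]
Write $W_{s,t}=W_t-W_s$, and similarly for $\Lambda$. By Assumptions~\ref{a:main}.3 and \ref{a:main}.6, $\Delta^{n,m}$ converges in law, jointly with the processes, to
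\begin{align*}
\Delta^m={}&f(X_t)-f(X_s)-\int_s^t\!\!\int_HAf(X_r,y)\Gamma(dr,dy)-\sum_{i<m}\langle Bf(X_{t_i}),W_{t_i,t_{i+1}}\rangle\\
&-\sum_{i<m}\Big\langle B^2f(X_{t_i}),\int_{t_i}^{t_{i+1}}W_{t_i,r}\otimes dW_r+\tfrac12(t_{i+1}-t_i)\Sigma+\Lambda_{t_i,t_{i+1}}\Big\rangle .
\end{align*}
Coordinatewise convergence of $\UU$ suffices here, because its norm is bounded in probability and $B^2f$ is continuous.

For fixed $m$, $|\Delta^{n,m}|$ is dominated by a $\sigma(Z^n)$-measurable variable that is bounded in probability. Let $\eps>0$. As $3/q>1$, Lemmas~\ref{l:iterated}(a) and \ref{l:expansion} give, for every large $m$, events $\Omega_n\in\sigma(Z^n)$ with $\liminf_n\P(\Omega_n)\ge1-\eps$ on which
\[
|\E^Z_{j_0}\Delta^{n,m}|\le\eps\qquad\text{and}\qquad|\Delta^{n,m}|\le C(m,\eps).
\]
Along a further subsequence, $\1_{\Omega_n}$ converges jointly to a variable $I\in\{0,1\}$ with $\E I\ge1-\eps$. Put $\mathcal H_s=\mathcal G_s\vee\sigma(W,\WW)$. Passing to the limit gives
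\[
|\E[IF\Delta^m]|\le\eps
\]
whenever $|F|\le1$ and $F$ is a continuous function of $\Gamma$, $W$, $\WW$ and finitely many $X_r$ with $r\le s$. Since $I\Delta^m$ is bounded, the inequality extends to all $\mathcal H_s$-measurable $F$ with $|F|\le1$.

Let $\Omega^R$ be the event that the variation of $\Lambda$ on $[0,T]$ is at most $R$. As $m\to\infty$, the Riemann sums converge, and $\1_{\Omega^R}\Delta^m\to\1_{\Omega^R}(N_t-N_s)$ in $L^2$, where
\[
N_t=f(X_t)-\int_0^t\!\!\int_HAf(X_r,y)\Gamma(dr,dy)-\int_0^t\langle Bf(X_{r-}),dW_r\rangle-\int_0^t\langle B^2f(X_r),\tfrac12\Sigma\,dr+d\Lambda_r\rangle .
\]
By the Cauchy-Schwarz inequality, $|\E[F\1_{\Omega^R}\Delta^m]|\le\eps+C_R\sqrt\eps$ for large $m$. Letting $m\to\infty$ and then $\eps\to0$ shows that $\1_{\Omega^R}N$ is an $(\mathcal H_t)$-martingale on $[0,T)$.

Stop $N$ when the variation of $\Lambda$ reaches a given level. The stopped process is dominated by an integrable variable, so we may let $R\to\infty$. It is thus an $(\mathcal H_t)$-martingale. Being adapted, it is also a $(\mathcal G_t)$-martingale. Adding the $(\mathcal G_t)$-martingale $\int_0^t\langle Bf(X_{r-}),dW_r-a\,dr\rangle$ to $N$ gives \eqref{eq:limit}. If $\Lambda=0$, then \eqref{eq:limit} is bounded on bounded intervals and hence is a martingale.
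\end{proof}

\section{Karlin-Levikson model}

The Karlin-Levikson model \cite{KL74} is a Wright-Fisher model whose fitnesses change randomly between generations. For environments that are resampled with probability $p_n$, its diffusion limit is \cite[Theorem~3.3]{HPP}, which uses conditions on moments up to order four. Independent environments, including those with L\'evy limits, are treated in \cite{BCM19}. We allow any reversible environment. We also let selection depend on the frequency, so that its effects in different generations need not commute.

\begin{definition}[Frequency-dependent Karlin-Levikson model]
Fix $m\in\N_0$. For $u\in\R^{m+1}$ put $b_u(x)=x(1-x)\sum_{i=0}^mu_ix^i$, and let $q(x,u)$ be the value at time one of the solution of $\dot y=b_u(y)$, $y(0)=x$. Let $(\bar Z^n_k)_k$ be a stationary Markov chain in $E$, and let $s^n_k=s^n(\bar Z^n_k)$ for a measurable map $s^n\colon E\to\R^{m+1}$. The model of size $n$ is the Markov chain $(\bar X^n_k,\bar Z^n_k)_k$ in which the environment moves by its own kernel and, independently, $n\bar X^n_{k+1}$ is drawn from $\operatorname{Bin}(n,q(\bar X^n_k,s^n_k))$.
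\end{definition}

For $m=0$ and $s=\log\frac{1+\sigma}{1+\tau}$, this is the model of \cite{HPP} with fitnesses $1+\sigma$ and $1+\tau$. The case $m=1$ describes fluctuating dominance.

\begin{theorem}[Diffusion limit]\label{T:KLM}
Let the chains $\bar Z^n$ be reversible and let $\bar X^n_0\Rightarrow\xi$. Suppose that $\sum_{k<\floor{n\cdot}}s^n_k$ converges in law to a Brownian motion $W$ with drift $a$ and covariance $\Sigma$, and that $\sum_{k<\floor{n\cdot}}|s^n_k|^2$ is C-tight. Then $\bar X^n_{\floor{n\cdot}}$ converges in law to the unique weak solution of
\begin{equation}\label{eq:SDE}
dX_t=\sqrt{X_t(1-X_t)}\,dW'_t+\sum_{i=0}^mX_t^{i+1}(1-X_t)\circ dW^i_t,\qquad X_0=\xi,
\end{equation}
where $W'$ is a standard Brownian motion and $\xi,W,W'$ are independent.

In particular, let the environment be resampled in each generation with probability $p_n\to p$, where $np_n\to\infty$. Then the hypotheses on the environment hold with $\Sigma=(2-p)\beta$ if $s=s^n_0$ satisfies, for all $\eps>0$,
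\begin{equation}\label{eq:GK}
np_n\P(|s|>\eps p_n)\to0,\qquad n\E[s;|s|\le p_n]\to a,\qquad \tfrac n{p_n}\E[s\otimes s;|s|\le p_n]\to\beta .
\end{equation}
\end{theorem}

\begin{remark}
Condition \eqref{eq:GK} involves only truncated moments. For example, it holds with $p_n=p>0$ and $s=\eta/\sqrt{n\log n}$ if $\eta$ is real and symmetric with $\P(|\eta|>x)\sim x^{-2}$.

It is also implied by \cite[Assumption~3.2]{HPP}. Write $s=(\sigma-\tau)\int_0^1(1+\sigma x+\tau(1-x))^{-1}dx$ and $r=(|\sigma|+|\tau|)/(1+\sigma\wedge\tau\wedge0)$. Then $|s|\le|\sigma-\tau|/(1+\sigma\wedge\tau)$ and
\[
\big|s-(\sigma-\tau)+\tfrac12(\sigma^2-\tau^2)\big|\le|\sigma-\tau|r^2,\qquad |s^2-(\sigma-\tau)^2|\le(\sigma-\tau)^2(2r+r^2).
\]
By their condition (3.4), both right sides have expectation $o(p_n/n)$. Their (3.6) gives the first part of \eqref{eq:GK} and removes the truncation from the second part. Their (3.5) removes it from the third. So their (3.3) gives \eqref{eq:GK} with $a=\alpha-\gamma/2$, and \eqref{eq:SDE} becomes their limit equation.
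\end{remark}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:KLM}}]
We use Theorem~\ref{T:main} with $S=[0,1]$, $D_i=\C^i([0,1])$, $B_uf=b_uf'$, $\delta_n=1/n$, $V_n=ns^n$ and a one-point space $H$. Items 1--3 of Assumption~\ref{a:main} hold by Remark~\ref{r:examples}. Write $s=s^n(z)$ and $q=q(x,s)$, and let $N\sim\operatorname{Bin}(n,q)$. Item 5 holds with
\[
L_{0,n}f(x,z)=n\big(\E f(N/n)-f(q)\big)+n\Big(f(q)-\big(f+B_sf+\tfrac12B_sB_sf\big)(x)\Big).
\]
Apply Taylor's formula around $q$ to the first term and along the flow to the second. This gives item 4 with $\kappa_n=C(1+n|s|^2)$, and
\[
\big|L_{0,n}f(x,z)-\tfrac12x(1-x)f''(x)\big|\le C\big(n^{-1/2}+|s|+n|s|^3\big)\|f\|_3 .
\]
Both $\frac1n\sum_{k\le nt}|s^n_k|$ and $\sum_{k\le nt}|s^n_k|^3$ tend to zero in probability, by C-tightness of the sums of squares. So item 6 holds with $Af=\frac12x(1-x)f''$.

By Theorem~\ref{T:main}, the sequence is relatively compact and its limit points solve the martingale problem of \eqref{eq:SDE}. In It\^o form with a single noise, that equation has a Lipschitz drift and a $\frac12$-H\"older diffusion coefficient. Uniqueness follows from \cite{YW71}.

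Now assume \eqref{eq:GK}. The resampling chain is reversible. Choose $\eps_n\to0$ with $np_n\P(|s|>\eps_np_n)\to0$, and replace $s$ by $s\1_{\{|s|\le\eps_np_n\}}$. This leaves the limits in \eqref{eq:GK} unchanged. With probability tending to one, it also leaves the first $nT$ generations unchanged.

The environment takes independent values $\hat s_i$ for independent geometric times $G_i$, with
\[
\E G_i=1/p_n,\qquad \E G_i^2=(2-p_n)/p_n^2,\qquad \E G_i^3\le6/p_n^3 .
\]
Hence
\[
np_n\E[G_1\hat s_1]\to a,\qquad np_n\operatorname{Cov}(G_1\hat s_1)\to(2-p)\beta,\qquad np_n\E|G_1\hat s_1|^3\le6\eps_n\tfrac n{p_n}\E|s|^2\to0 .
\]
By the invariance principle for triangular arrays, $\sum_{i\le np_nt}G_i\hat s_i\Rightarrow W_t$ as processes. Chebyshev's inequality and monotonicity show that
\[
\frac1n\sum_{i\le np_nt}G_i\to t\qquad\text{and}\qquad\sum_{i\le np_nt}G_i|\hat s_i|^2\to tp\operatorname{tr}\beta,
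\]
locally uniformly in probability. The sums over generations interpolate linearly between the sums over complete regimes. A time change therefore gives both hypotheses on the environment.
\end{proof}

\end{document}
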